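\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\T{{\bf T}}
\def\G{{\cal G}}
\def\P{{\cal P}}
\def\V{{\cal V}}
\def\eps{\varepsilon}
\def\Arg{{\rm Arg}\,}
\def\Halmos{\quad\hfill$\Box$}

\title{The Order of Rotational Symmetry Breaking\\ in Lattice Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An analytic completion of Jost-Lehmann-Dyson type yields sharp
inequalities for the two-point functions of lattice theories that are
reflection positive in the coordinate and diagonal planes. For a scalar
site field, the relative violation of rotational symmetry at momentum
$k$ is at most $|k|^2/8$, in every dimension and at every coupling. In
particular, the anisotropy exponent of the three-dimensional Ising
model is at least two. In a massive theory, the lower edge of the
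energy-momentum spectrum is a mass hyperboloid up to second order in
the lattice spacing, uniformly in the coupling. This applies to
Wilson's gauge theories. No continuum limit is assumed to exist.
\end{abstract}

\section{Introduction}

Lattice field theory replaces Euclidean space by a lattice $a\Z^d$,
$d\geq2$, and the rotation group by the symmetry group of a cube. The
lost symmetry is expected to return at large distances, and there is a
precise prediction of the rate. By Symanzik's perturbative analysis
\cite{Sym83}, the deviations should be of order $a^2$, possibly up to
logarithms. In the theory of critical phenomena one writes the
anisotropy of the two-point function as $\xi^{-\rho}$, where $\xi$ is
the correlation length. The free field has $\rho=2$, and expansions for
three-dimensional spin models give values slightly above two
\cite{CPRV98}. In gauge theories, the return of the symmetry is
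monitored numerically \cite{LR82}.

The problem considered here is to prove the order $a^2$ without
perturbation theory. For critical planar random-cluster models,
rotational invariance with an unspecified power rate follows from the
star-triangle relation \cite{DKKMO}. In higher dimensions, Aizenman and
Duminil-Copin \cite[Sect.~5]{ADC21} used spectral representations along
axes and diagonals to compare different directions up to constant
factors. The closest earlier work is that of Qiu \cite{Qiu26}, who
showed, in terms of subsequential scaling limits, that the two-point
functions of Ising, Potts and $O(N)$ models on $\Z^3$ become rotation
invariant. The insight that the coordinate and diagonal mirrors suffice
for this is contained in that paper. To my knowledge, no estimate of
the predicted order has been proved for these models near the critical
point, or for nonabelian gauge theories at weak coupling.

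The problem is solved below for two-point functions and for the lower
edge of the spectrum. Put $a=1$, let $S$ be the Fourier transform of
the two-point function of a scalar site field, and write
$s_j=\sin^2(k_j/2)$. If $S(k_1,0,\dots,0)=\Phi(s_1)$, then
$$\Phi\Big(\sum_js_j\Big)\leq S(k)\leq\Phi\Big(1-\prod_j(1-s_j)\Big)
\qquad\mbox{for }0<\sum_js_j\leq1.$$
Both bounds are attained, and their ratio is $1+O(|k|^2)$. For
arbitrary local observables in a theory with mass gap $m$, the least
energy of a state whose momentum components are at least $|p_j|$ in
modulus satisfies
$$E^2=m^2+|p|^2+O\big((m^2+|p|^2)^2\big).$$
The constants depend on the dimension only.

The strategy resembles that of Kuckert's work on localization regions
\cite{Kuc00}. There, each of several wedges gives partial information
on a two-point commutator function. The Jost-Lehmann-Dyson theorem
\cite{JL57,Dys58} then enlarges the union of the regions so obtained to
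a region bounded by mass hyperboloids. Borchers and Buchholz
\cite{BB85} used such completions to prove that the spectrum of a local
theory has a Lorentz invariant boundary. Below, the half spaces of the
lattice mirrors take the place of the wedges. The wave equation used in
\cite{Kuc00} is not available on a lattice. But the Jost-Lehmann-Dyson
theorem can also be read as the computation of an envelope of
holomorphy \cite{BMS61}, and in this form it has a lattice analogue,
with the classical cross theorem performing the completion. The
coordinate mirrors produce one family of hyperbolas and the diagonal
mirrors another. The two families agree to leading order, and the
inequalities they yield point in opposite directions.

Section \ref{notation} states the assumptions, and Section \ref{tools}
provides the tools from complex analysis. Section \ref{isotropy}
contains the {\em isotropy theorem} and its consequences for moments
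and in position space. Section \ref{shell} contains the {\em mass
hyperboloid theorem}. The Conclusion describes what remains open.

\section{Preliminaries}

\subsection{Notation and assumptions}\label{notation}

A lattice theory is a probability measure $\langle\cdot\rangle$ for
variables attached to the sites or links of $\Z^d$. A {\em local
observable} is a square integrable complex function of finitely many of
them. It is {\em supported} in a half space if the corresponding sites
and links lie there. We fix a vector space $\V$ of local observables
that is stable under complex conjugation and under the isometries of
$\Z^d$. Translations are denoted by $\tau_x$. Two assumptions are in
force throughout.

\begin{quote}
{\bf (A) Lattice symmetry.} The expectations $\langle FF'\rangle$,
$F,F'\in\V$, are invariant under all isometries of $\Z^d$.

{\bf (B) Reflection positivity.} Let $\theta$ be the reflection in the
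boundary of one of the half spaces $x_1\geq0$, $x_1\geq\frac12$,
$x_1+x_2\geq0$. Then $\langle\overline{\theta F}\,F\rangle\geq0$ for
all $F\in\V$ supported in this half space.
\end{quote}
Section \ref{isotropy} uses the first of the following conditions in
addition, and Section \ref{shell} uses the second.
\begin{quote}
{\bf (C) Site field.} $\varphi\in\V$ is a real function of the
variables at the origin and is fixed by all isometries that fix the
origin.

{\bf (D) Mass gap.} There is a $c>0$ such that
$\langle F\,\tau_xF'\rangle=O(e^{-c|x|})$ for all $F,F'\in\V$.
\end{quote}

In a box with free boundary conditions that is symmetric under
$\theta$, positivity holds for the nearest-neighbour ferromagnetic
Ising, Potts, $\varphi^4$ and $O(N)$ models \cite{FILS78}. It also
holds for the gauge invariant observables of Wilson's theory with any
compact group; see \cite{OS78} and, for the diagonal mirror,
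\cite{KZ24}. (A plaquette cut by this mirror has the weight
$\exp(\beta\,{\rm Re\,tr}\,V_+V_-^{-1})$, which is a positive definite
kernel in the holonomies $V_\pm$ of its two halves.)

Hence (A) and (B) hold whenever the free boundary states have a limit
that is independent of the sequence of boxes exhausting $\Z^d$. By
correlation inequalities this is so at all couplings for the Ising,
Potts, $\varphi^4$ and $O(2)$ models and for the gauge groups $\Z_2$
and $U(1)$. It is also so whenever the Gibbs state is unique. For the
remaining models at weak coupling, the existence of such a state is a
hypothesis.

Fourier transforms are functions or measures
$\widehat G(k)=\sum_xG(x)e^{ikx}$ on $\T^d=(\R/2\pi\Z)^d$, and momenta
are represented in $[-\pi,\pi]^d$ unless stated otherwise. To pass to
diagonal coordinates, put
$$G^\sharp(n,l,z):=G\Big(\frac{n+l}2,\frac{n-l}2,z\Big),
\qquad z\in\Z^{d-2},$$
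if $n+l$ is even, and $G^\sharp(n,l,z):=0$ otherwise. The Fourier
transform of $G^\sharp$ at $(a,b,q)$ is $\widehat G(a+b,a-b,q)$. From
now on the lattice spacing is one, and $a,b$ denote angles.

\subsection{Two-point functions and analytic completion}\label{tools}

Each mirror yields a spectral representation. This is standard
(cf.~\cite{FILS78,ADC21}), and the form needed here is derived in the
Appendix.

\subsubsection{Lemma}\label{spectral}
\begin{quote}{\it
Let $F\in\V$ be supported in a half space with reflection $\theta$, and
put $G(x):=\langle\overline{\theta F}\,\tau_xF\rangle$.

(i) For the half space $x_1\geq0$, there is a finite positive measure
$\mu$ on $[0,1]\times\T^{d-1}$ such that
$$G(n,y)=\int\lambda^ne^{-ipy}\,d\mu(\lambda,p),
\qquad n\geq0,\ y\in\Z^{d-1}.$$

(ii) For the half space $x_1+x_2\geq0$, the function $G^\sharp$ has
such a representation with a measure on $[-1,1]\times\T^{d-1}$.}
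\end{quote}
Information from different mirrors will be combined by the following
theorem, which goes back to Bernstein, Siciak and Zahariuta; see
\cite[Ch.~5]{JP11}.

\subsubsection{Theorem (cross theorem)}\label{cross}
\begin{quote}{\it
For $1\leq j\leq n$, let $D_j\subset\C$ be a domain containing an open
real interval $I_j$. Let $h_j$ be the upper envelope of the subharmonic
functions on $D_j$ that are $\leq1$ everywhere and $\leq0$ on $I_j$.
Suppose that a function $f$ on $I_1\times\dots\times I_n$ extends
holomorphically to $D_j$ in the $j$-th variable whenever the other
variables are fixed in their intervals. Then $f$ extends uniquely to a
holomorphic function on the domain
$$X:=\Big\{z\in D_1\times\dots\times D_n:\ \sum_jh_j(z_j)<1\Big\}.$$
This function agrees with the one-variable extensions, and it omits
every value that all of them omit.}
\end{quote}
The next lemma shows how hyperbolas arise. For $\beta>0$, put
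$$D_\beta:=\C\setminus\{u\in\R:\,|u|\geq\beta\}.$$

\subsubsection{Lemma}\label{hyperbola}
\begin{quote}{\it
In Theorem \ref{cross} let $n=2$, let both intervals be
$(-\alpha,\alpha)$, and let both domains be $D_\beta$.

(i) If $0<\alpha<\beta$, then $X$ contains the bidisc
$|u|^2,|v|^2<\alpha\beta$ and all real points with $0\leq u,v<\beta$
and $uv<\alpha\beta$.

(ii) If $\alpha=\beta=1$, then $X$ contains the unit bidisc and all
pairs of nonreal numbers with $|v|<1$, $|uv|<1$ and
$|\sin\arg v|\leq|\sin\arg u|$.}
\end{quote}
{\bf Proof.} The function $h=h_1=h_2$ is harmonic on
$D_\beta\setminus[-\alpha,\alpha]$, with boundary value $0$ on the
inner slit and $1$ on the outer half lines.

(i) The inversion $u\mapsto\alpha\beta/\bar u$ exchanges these two
sets on the Riemann sphere, so $h(\alpha\beta/\bar u)=1-h(u)$. Thus
$h=\frac12$ on the circle $|u|^2=\alpha\beta$ and $h<\frac12$ inside
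it. This gives the bidisc.

For $0<\gamma<1$, the function $h(\gamma u)$ is one of those whose
envelope defines $h$. Hence $h(u)-h(\gamma u)$ is nonnegative and
superharmonic on the connected set $D_\beta\setminus[-\alpha,\alpha]$.
It is positive near $\beta$ and therefore everywhere. So $h$ increases
strictly on $(\alpha,\beta)$. If $u,v$ lie in this interval and
$uv<\alpha\beta$, then $h(v)<h(\alpha\beta/u)=1-h(u)$. If one of them
lies in $[0,\alpha]$, the claim follows from $h<1$.

(ii) Here $\pi(1-h(u))$ is the angle under which $[-1,1]$ is seen from
$u$. So $h<\frac12$ in the unit disc, and
$$\cot\pi h(u)=\frac{|u|^{-1}-|u|}{2|\sin\arg u|}$$
for nonreal $u$. The hypotheses give $|v|^{-1}-|v|>0$ and
$|v|^{-1}-|v|>|u|-|u|^{-1}$. Therefore
$\cot\pi h(u)+\cot\pi h(v)>0$, which means $h(u)+h(v)<1$.

\Halmos

\subsubsection{Definition}
\begin{quote}
$\P$ denotes the cone of all functions
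$$\psi(u)=\int_{[-1,1]}\frac{d\nu(t)}{1-tu},\qquad -1<u<1,$$
where $\nu$ is a finite positive measure.
\end{quote}
Since $\psi(0)$ is the mass of $\nu$, weak compactness shows that $\P$
is closed under finite pointwise limits. Every $\psi\in\P$ is
holomorphic on $D_1$. For ${\rm Im}\,u>0$, the integrand has its
argument between $-\Arg(1+u)$ and $-\Arg(1-u)$, and this sector has
opening less than $\pi$. Consequently, a nonzero $\psi\in\P$ omits
$(-\infty,0]$ on $D_1$, and
\begin{equation}\label{arg}
\Arg\psi(u)\geq-\Arg(1+u)\qquad\mbox{for }{\rm Im}\,u>0.
\end{equation}
This turns the completion into an inequality, which is the main step of
the paper.

\subsubsection{Lemma}\label{monotone}
\begin{quote}{\it
Let $f$ be a function on $(-1,1)^2$ with $f(u,v)=f(v,u)=f(-u,-v)$ and
$f(\cdot,v)\in\P$ for every $v$. Then for $0<c<1$, the function
$r\mapsto f(cr,c/r)$ is nondecreasing on $[1,1/c)$.}
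\end{quote}
{\bf Proof.} Adding a constant, we may assume $f>0$. By Theorem
\ref{cross}, $f$ extends to the domain $X$ of Lemma \ref{hyperbola}
(ii) and omits $(-\infty,0]$ there. By uniqueness, the extension keeps
both symmetries and satisfies $f(\bar u,\bar v)=\overline{f(u,v)}$.

Let $Q$ be the set of all $r$ in the closed first quadrant with
$|r|\geq1$. For $\delta>0$ with $c(1+\delta)<1$, put
$$u=c(r+i\delta),\qquad v=c/r,\qquad r\in Q.$$
Then $u$ is nonreal, $|v|<1$, $|uv|<1$, and
$\Arg r\leq\Arg u\leq\pi/2$. Thus $(u,v)\in X$, by Lemma
\ref{hyperbola} (ii) if $v$ is nonreal and because $h(v)=0$ otherwise.
The function $w_\delta(r):=\Arg f(u,v)$ is therefore harmonic near $Q$
and bounded by $\pi$.

The boundary of $Q$ has three parts. For real $r$, inequality
(\ref{arg}) gives $w_\delta\geq-\delta$. For imaginary $r$, one has
$(\bar u,\bar v)=(-u,-v)$, so $f(u,v)$ is real and $w_\delta=0$. For
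$|r|=1$, the point $(u,v)$ tends uniformly to $(cr,c\bar r)$ as
$\delta\to0$. These limit points form a compact subset of $X$ on which
$f$ is real, so $w_\delta\to0$ uniformly on the arc.

The minimum principle for bounded harmonic functions now gives
$\Arg f(cr,c/r)\geq0$ in the interior of $Q$. The function $f(cr,c/r)$
is thus holomorphic near $(1,1/c)$, real on this interval, and has
nonnegative imaginary part just above it. Its derivative on the
interval is therefore nonnegative.

\Halmos

\bigskip\noindent
The last lemma of this section supplies the hypotheses of Lemma
\ref{monotone}. It needs no decay of correlations, so critical and
ordered states are included.

\subsubsection{Lemma}\label{lines}
\begin{quote}{\it
Assume (C), and let $G(x):=\langle\varphi\,\tau_x\varphi\rangle$. Then
$\widehat G=(2\pi)^dG_\infty\delta_0+S$, where $G_\infty\geq0$ is a
constant and $S\geq0$ is integrable and smooth on
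$\T^d\setminus\{0\}$.

(i) For fixed $k_2,\dots,k_d$ and $0<k_1<2\pi$, $S(k)$ is an even
element of $\P$ as a function of $\cos(k_1/2)$.

(ii) For fixed $b,q$ and $0<a<\pi$, $S(a+b,a-b,q)$ is an element of
$\P$ as a function of $\cos a$.

(iii) $|\partial^\alpha S(k)|\leq C|k|^{-|\alpha|}S(k)$ for $k\neq0$,
where $C$ depends only on $d$ and the multi-index $\alpha$.}
\end{quote}
{\bf Proof.} By symmetry, both representations of Lemma \ref{spectral}
hold for all $n\in\Z$ with $\lambda^{|n|}$ in place of $\lambda^n$.
Hence $\widehat G$ is a finite positive measure. In the variable $k_1$
it is a mixture of the kernels $P_\lambda(k_1)$ with $\lambda\in[0,1]$,
and in the variable $a$ it is a mixture of the kernels $P_\lambda(a)$
with $\lambda\in[-1,1]$. Here $P_\lambda(a)=\sum_n\lambda^{|n|}e^{ina}$,
so that for $|\lambda|<1$,
$$P_\lambda(a)=\frac{1-\lambda^2}{1+\lambda^2-2\lambda\cos a}
=\frac{1-\lambda^2}{(1+\lambda)^2-4\lambda\cos^2(a/2)}.$$
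This belongs to $\P$ as a function of $\cos a$. For $\lambda\geq0$ it
is also an even element of $\P$ as a function of $\cos(a/2)$, by
partial fractions. $P_1$ vanishes on $(0,2\pi)$ and $P_{-1}$ on
$(0,\pi)$. Each derivative of $P_\lambda$ is bounded uniformly in
$\lambda$ on compact subsets of $(0,\pi)$, and uniformly in
$\lambda\geq0$ on compact subsets of $(0,2\pi)$.

Let $k\neq0$. By symmetry, assume $0\leq k_j\leq k_1\leq\pi$. Put
$v_j:=e_j$ if $k_j\geq k_1/2$ and $v_j:=e_1+e_j$ otherwise. These
vectors form a basis. The angle belonging to $v_j$ is $k_j\in(0,2\pi)$
in the first case and $(k_1+k_j)/2\in(0,\pi)$ in the second. In both
cases its distance from the ends of the interval is at least $k_1/4$.
So $\sum_j\partial_{v_j}^{2n}\widehat G$ is a measure near $k$ for every
$n$, and $\widehat G$ is smooth there by elliptic regularity. This
proves the decomposition.

Statements (i) and (ii) hold after averaging the fixed variables
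against a nonnegative continuous function. They follow pointwise because
$\P$ is closed.

For (iii), apply Theorem \ref{cross} to $\delta+S(k+\sum_jz_jv_j)$,
$\delta>0$, with discs of radius $k_1/(8d)$ and their real diameters.
One obtains a holomorphic function that omits $(-\infty,0]$ on a
polydisc of radius $c_d|k|$. Its square root has positive real part.
By Carath\'eodory's inequality on complex lines through the centre, the
function is bounded by $9(\delta+S(k))$ on the polydisc of half the
radius. Now use Cauchy's estimates and let $\delta\to0$.

\Halmos

\section{Results}

\subsection{The isotropy theorem}\label{isotropy}

In this section (C) is assumed, and $G$ and $S$ are as in Lemma
\ref{lines}. Put $s_j:=\sin^2(k_j/2)$. By part (i) of that lemma,
$S(k_1,0,\dots,0)=\Phi(s_1)$ with
\begin{equation}\label{Phi}
\Phi(s)=\int\frac{d\nu(t)}{1-t^2+t^2s}.
\end{equation}
This formula defines $\Phi$ for all $s>0$. It shows that $\Phi(s)$ is
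nonincreasing and that $s\Phi(s)$ is nondecreasing.

\subsubsection{Theorem (isotropy theorem)}\label{main}
\begin{quote}{\it
For every $k\neq0$,
$$S(k)\leq\Phi\Big(1-\prod_j(1-s_j)\Big).$$
If $\sum_js_j\leq1$, then also}
$$S(k)\geq\Phi\Big(\sum_js_j\Big).$$
\end{quote}
{\bf Proof.} Fix $q=(k_3,\dots,k_d)$, and suppose first that
$0<k_2<k_1<\pi$.

Define $f(\cos a,\cos b):=S(2a,2b,q)$ for $a,b\in(0,\pi)$. By (A) and
Lemma \ref{lines} (i), Lemma \ref{monotone} applies to $f$. Following
the hyperbola through $(\cos(k_2/2),\cos(k_1/2))$ until its first
coordinate reaches $1$, one finds
\begin{equation}\label{up}
S(k_1,k_2,q)\leq S(k',0,q),\qquad\cos^2(k'/2)=(1-s_1)(1-s_2).
\end{equation}

Next define $f(\cos a,\cos b):=S(a+b,a-b,q)$. Exchanging $a$ and $b$
reverses the second momentum component. Replacing $(a,b)$ by
$(\pi-a,\pi-b)$ reverses the first two components modulo $2\pi$. So by
(A) and Lemma \ref{lines} (ii), Lemma \ref{monotone} applies again. At
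$a=(k_1+k_2)/2$, $b=(k_1-k_2)/2$, one has $\cos b>0$ and
$\cos a\cos b=1-s_1-s_2$. If this number is positive, comparison with
the vertex $r=1$ of the hyperbola gives
\begin{equation}\label{down}
S(k_1,k_2,q)\geq S(k'',0,q),\qquad\sin^2(k''/2)=s_1+s_2.
\end{equation}

By symmetry and continuity, (\ref{up}) holds for all $k\neq0$, and
(\ref{down}) holds for all $k\neq0$ with $s_1+s_2\leq1$. Permute the
coordinates and apply each inequality $d-1$ times.

\Halmos

\bigskip\noindent
Neither bound can be improved. For $\sigma>0$, consider the Gaussian
fields with
\begin{equation}\label{examples}
S_1(k)=\frac1{\sigma+\sum_js_j},\qquad
S_2(k)=\frac1{1+\sigma-\prod_j(1-s_j)},
\end{equation}
and let $\V$ be the linear span of the field. Along coordinate lines,
both functions are positive multiples of kernels $P_\lambda$ with
$\lambda\geq0$. Along diagonal lines they are positive combinations of
kernels $P_\lambda$. This follows from $s_1+s_2=1-\cos a\cos b$, from
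$(1-s_1)(1-s_2)=(\cos a+\cos b)^2/4$, and from partial fractions. So
both fields have the representations of Lemma \ref{spectral}, which
imply (B). The lower bound is an equality for $S_1$, and the upper
bound is an equality for $S_2$.

\subsubsection{Corollary}\label{eighth}
\begin{quote}{\it
For $0<|k|\leq2$,
$$\Big(1-\frac{|k|^2}8\Big)S(k)\leq\Phi\Big(\frac{|k|^2}4\Big)\leq S(k).$$
In particular, $S(Rk)\geq(1-|k|^2/8)\,S(k)$ for every rotation $R$.}
\end{quote}
{\bf Proof.} Put $t=|k|^2/4$. Then $\sum_js_j\leq t\leq1$, which gives
the right inequality. Since $\cos y\leq e^{-y^2/2}$ on $[0,\pi/2]$, one
has $1-\prod_j(1-s_j)\geq1-e^{-t}\geq t(1-t/2)$. Hence
$S(k)\leq\Phi(t(1-t/2))\leq\Phi(t)/(1-t/2)$.

\Halmos

\bigskip\noindent
The exponent $\rho$ is defined through the moments
$$m_j:=\sum_x|x|^jG(x),\qquad
q_4:=\sum_x\Big(\sum_ix_i^4-\frac3{d+2}|x|^4\Big)G(x),$$
by $|q_4|/m_4\approx\xi^{-\rho}$, where $\xi^2=m_2/(2dm_0)$
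(cf.~\cite{CPRV98}). The following bound shows that $\rho\geq2$,
without presupposing that the exponent exists.

\subsubsection{Corollary}\label{moments}
\begin{quote}{\it
If $\sum_x|x|^4|G(x)|<\infty$, then
$$-\frac{d-1}{2(d+2)}\,m_2\leq q_4\leq\frac{d-1}{d+2}\,m_2.$$
For the Ising model on $\Z^3$ it follows that
$|q_4|/m_4\leq1/(15\,\xi^2)$ for all $0<\beta<\beta_c$.}
\end{quote}
{\bf Proof.} Let $M_2$, $M_4$ and $M_{22}$ be the sums of $G$ against
$x_1^2$, $x_1^4$ and $x_1^2x_2^2$. Take $k=(k_1,k_1,0,\dots,0)$ and
$s=s_1\to0$. Taylor expansion gives
\begin{align*}
\Phi(s)&=m_0-2M_2s+\tfrac23(M_4-M_2)s^2+o(s^2),\\
S(k)&=m_0-4M_2s+\big(\tfrac43(M_4-M_2)+4M_{22}\big)s^2+o(s^2).
\end{align*}
Theorem \ref{main} says that $\Phi(2s)\leq S(k)\leq\Phi(2s-s^2)$.
Comparing the terms of order $s^2$ yields
$-M_2/2\leq M_4-3M_{22}\leq M_2$. This is the claim, because
$m_2=dM_2$ and $q_4=\frac{d(d-1)}{d+2}(M_4-3M_{22})$. In the Ising
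case, $G$ is nonnegative and decays exponentially, and the
Cauchy-Schwarz inequality gives $m_2/m_4\leq m_0/m_2$.

\Halmos

\bigskip\noindent
To pass to position space, let $g$ be the sum of $G_\infty$ and the
inverse Fourier transform on $\R^d$ of $\Phi(|k|^2/4)$. The latter
function is locally integrable by Corollary \ref{eighth}, and by
(\ref{Phi}) it is a superposition of free propagators and a constant.
So $g$ is a rotation invariant continuum two-point function of
K\"all\'en-Lehmann form.

\subsubsection{Proposition}\label{position}
\begin{quote}{\it
For $0<\eps<1$ there is a constant $C$, depending only on $d$ and
$\eps$, such that for all $x\in\Z^d\setminus\{0\}$,}
$$|G(x)-g(x)|\leq\frac C{|x|^{2-\eps}}\cdot\frac1{|x|^d}
\sum_{|y|_\infty\leq|x|}|G(y)|.$$
\end{quote}
{\bf Proof.} Write $S_0(k):=\Phi(|k|^2/4)$, $\delta:=\eps/(d+2)$ and
$t:=|x|^{\delta-1}$. Let $\zeta$ be a smooth function that equals $1$
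for $|k|\leq1$ and vanishes for $|k|\geq2$. Split the Fourier integrals
of $S$ over $\T^d$ and of $S_0$ over $\R^d$ by means of $\zeta(k/t)$.

For $|k|\leq2t$, Corollary \ref{eighth} gives
$0\leq S-S_0\leq|k|^2S_0/4\leq t^2\Phi(t^2)$. So the two inner parts
differ by at most $Ct^{d+2}\Phi(t^2)$.

For $|k|\geq t$, both $S$ and $S_0$ are at most $C\Phi(t^2)$, by
Theorem \ref{main} and the monotonicity properties of $\Phi$. Both
satisfy the derivative bounds of Lemma \ref{lines} (iii); for $S_0$
this is read off from (\ref{Phi}). After $n>d$ integrations by parts,
each outer part is bounded by
$$C_n|x|^{-n}t^{d-n}\Phi(t^2)\leq C_n|x|^{-n\delta}\Phi(t^2).$$
Choosing $n$ large and using $\Phi(t^2)\leq\Phi(|x|^{-2})$, one obtains
$$|G(x)-g(x)|\leq C|x|^{-d-2+\eps}\,\Phi(|x|^{-2}).$$

Finally, let $N=\lceil|x|\rceil$. The sum
$\sum_yG(y)\prod_j(1-|y_j|/N)_+$ is the integral of $\widehat G$ against
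a product of Fej\'er kernels. This product is nonnegative, and it is at
least $cN^d$ on the ball $|k|\leq1/N$, where $S\geq\Phi(|x|^{-2})$.
Hence $\Phi(|x|^{-2})\leq C\sum_{|y|_\infty\leq|x|}|G(y)|$.

\Halmos

\subsubsection{Corollary}\label{Ising}
\begin{quote}{\it
For the critical nearest-neighbour Ising model in $d\geq3$ and every
$\eps>0$,
$$\langle\sigma_0\sigma_x\rangle=g(x)+O(|x|^{-d+\eps}).$$
The relative error is $O(|x|^{-2+\eps})$ for $d\geq4$ and
$O(|x|^{-1+\eps})$ for $d=3$. It is $O(|x|^{-2+\eps})$ for $d=3$ as
well if $\langle\sigma_0\sigma_x\rangle=|x|^{-1-\eta+o(1)}$ for some
$\eta$.}
\end{quote}
{\bf Proof.} Insert the infrared bound $G(x)\leq C|x|^{2-d}$ into
Proposition \ref{position}. For the relative errors, use that $G(x)$ is
bounded below at large distances by a positive multiple of $|x|^{-2}$
for $d=3$, of $|x|^{-2}/\log|x|$ for $d=4$, and of $|x|^{2-d}$ for
$d\geq5$. The first of these lower bounds is due to Simon and the others
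to Duminil-Copin and Panis; all four bounds are stated in
\cite[Sect.~1]{DP24}. If $\eta$ exists, then $0\leq\eta\leq1$, and the
sum in Proposition \ref{position} is $|x|^{2-\eta+o(1)}$.

\Halmos

\subsection{The spectrum and the mass hyperboloid theorem}\label{shell}

The local observables of a gauge theory are not site fields. Their
two-point functions contain contact terms, which spoil the positivity
used above. These terms do not move singularities, however, so the
completion still controls the spectrum. In this section (D) is assumed
instead of (C).

Let $\G$ be the linear span of the functions
$x\mapsto\langle F\,\tau_xF'\rangle$, $F,F'\in\V$. It is stable under
the lattice symmetries. For $p\in\T^{d-1}$, define $e^{\omega(p)}$ as
the infimum over $G\in\G$ of the radii of convergence of
\begin{equation}\label{series}
A(z)=\sum_{n\geq0}z^n\sum_yG(n,y)e^{ipy}.
\end{equation}
Thus $\omega(p)$ is the energy of the lightest state of momentum $p$
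created by $\V$. Define $\kappa(b,q)$ in the same way with $G^\sharp$
in place of $G$. Infinite values are allowed. Put
$$m:=\inf\omega,\qquad\kappa_0:=\inf\kappa,\qquad m':=\sqrt2\,\kappa_0.$$
Then $m$ and $m'$ are the gaps per unit length along an axis and along
a face diagonal. Both are positive by (D). The {\em lower edge} of the
spectrum is
$$\omega_*(p):=\inf\{\omega(p'):\ |p_j|\leq|p'_j|\leq\pi
\mbox{ for all }j\}.$$
It equals $\omega$ if $\omega$ is nondecreasing in each $|p_j|$. Some
regularization of this kind is needed, since a small space $\V$ may fail
to couple to the lightest state at exceptional momenta.

We use two systems of angles $(a,b)$, each with a height $E_0(b,q)$:
$$\begin{array}{lll}
\mbox{axial:}&k=(2a,2b,q),&E_0(b,q)=\omega(2b,q)/2,\\[2pt]
\mbox{diagonal:}&k=(a+b,a-b,q),&E_0(b,q)=\kappa(b,q).
\end{array}$$

\subsubsection{Lemma}\label{criterion}
\begin{quote}{\it
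In either system, fix real $b,q$ and $E>0$. Then $E_0(b,q)\geq E$ if
and only if for every $G\in\G$, the function $a\mapsto\widehat G(k)$
continues analytically from the real axis along the segments
$\pi\Z+i(-E,E)$. In this case it is holomorphic on the plane cut along
$\pi\Z\pm i[E,\infty)$.}
\end{quote}
{\bf Proof.} For $G$ as in Lemma \ref{spectral} (i), the coefficients
of (\ref{series}) are limits of Fej\'er means in $y$. These means are
moment sequences of positive measures on $[0,1]$, hence so is the
limit. Thus $A(z)=\int(1-\lambda z)^{-1}d\mu_p(\lambda)$ is holomorphic
off $[1,\infty)$. By polarization, every $G\in\G$ is a linear
combination of translates of such functions, so its series $A$ is
holomorphic off $[1,\infty)$ as well. In the diagonal system one finds
in the same way that $A$ is holomorphic on $D_1$.

Put $z=e^{2ia}$ in the axial system and $z=e^{ia}$ in the diagonal one.
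Then $\widehat G=A(z)+\tilde A(1/z)-A(0)$, where $\tilde A$ belongs to
the mirror image of $G$. By (D), both radii of convergence exceed one.
So $\tilde A(1/z)$ is holomorphic for $|z|\geq1$, and there
$\widehat G$ can be continued exactly where $A$ can. The radius of
convergence of $A$ is the distance to its nearest singularity, and this
singularity lies on the real half lines just described. Both claims
follow.

\Halmos

\subsubsection{Theorem (mass hyperboloid theorem)}\label{mass}
\begin{quote}{\it
Assume (A), (B), (D) and $m<\infty$.

(i) One has $\cosh\kappa_0\leq\cosh^2(m/2)$ and
$\cosh(m/2)\leq\cosh^2(\kappa_0/2)$. In particular,
$$-\frac{m^2}{96}+O(m^4)\leq\frac{m'}m-1\leq\frac{m^2}{48}+O(m^4).$$

(ii) There is a constant $C$, depending only on $d$, such that for
$m^2+|p|^2\leq1$,}
$$\big|\omega_*(p)^2-m^2-|p|^2\big|\leq C\,(m^2+|p|^2)^2.$$
\end{quote}
{\bf Proof.} Fix $q\in\T^{d-2}$. For $0\leq t<\pi$, put
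$$\omega_q(t):=\inf_{t\leq|t'|\leq\pi}\omega(t',q),\qquad
m_q:=\omega_q(0),\qquad\kappa_q:=\inf_b\kappa(b,q).$$
If one of these numbers is infinite, the following arguments are applied
with an arbitrary finite value in its place.

In either system, $\widehat G$ is $2\pi$-periodic in $a$ and $b$. The
maps $a\mapsto-a$, $b\mapsto-b$ and $(a,b)\mapsto(b,a)$ come from
lattice symmetries. Separating even and odd parts, write
\begin{equation}\label{parity}
\widehat G=\sum_{i,j\in\{0,1\}}(\sin a)^i(\sin b)^j\,
f_{ij}(\cos a,\cos b)
\end{equation}
with functions $f_{ij}$ on $(-1,1)^2$. An even periodic holomorphic
function of $a$ is a holomorphic function of $\cos a$, and an odd one is
$\sin a$ times such a function. Suppose that $0<\alpha\leq1$ and that
$E_0(b,q)\geq E>0$ whenever $|\cos b|<\alpha$. By Lemma
\ref{criterion}, each $f_{ij}$ then extends to $D_{\cosh E}$ in either
variable when the other lies in $(-\alpha,\alpha)$. So Lemma
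\ref{hyperbola} (i) applies with $\beta=\cosh E$. This will be used
three times.

First take the diagonal system with $\alpha=1$ and $E=\kappa_q$.
Formula (\ref{parity}) continues $\widehat G$ to the open set where
$|\cos a|^2,|\cos b|^2<\cosh\kappa_q$, which contains all real points.
At $(k_1,k_2)=(iy,t)$ with real $y,t$, one has
$$|\cos a|^2=|\cos b|^2=\cos^2(t/2)+\sinh^2(y/2).$$
Lemma \ref{criterion} in the axial system therefore gives
\begin{equation}\label{one}
\sinh^2\frac{\omega(t,q)}2\geq\cosh\kappa_q-1+\sin^2\frac t2
\qquad\mbox{for all }t\in\R.
\end{equation}

Secondly, take the axial system with $\alpha=1$ and $E=m_q/2$. Now
$\widehat G$ continues to the set where $|\cos(k_j/2)|^2<\cosh(m_q/2)$
for $j=1,2$. If the diagonal angle $a$ has imaginary part $y$ and the
diagonal angle $b$ is real, then $|\cos(k_j/2)|^2\leq\cosh^2(y/2)$.
Lemma \ref{criterion} in the diagonal system gives
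\begin{equation}\label{two}
\cosh^2(\kappa_q/2)\geq\cosh(m_q/2).
\end{equation}
Taking infima in (\ref{one}) and (\ref{two}) proves the two inequalities
in (i). The bounds on $m'/m$ follow by Taylor expansion.

Thirdly, take the axial system with $\alpha=\cos(t/2)$ and
$\beta=\cosh(\omega_q(t)/2)$, where $0\leq t<\pi$. We claim that
\begin{equation}\label{three}
\cos(t/2)\,\cosh(\omega_q(t)/2)\leq\cosh(m_q/2).
\end{equation}
This is clear if $\alpha\beta\leq1$. Otherwise, the real region of Lemma
\ref{hyperbola} (i) contains $[0,\alpha\beta)\times[0,1]$. The
continuation of $f_{ij}$ to this region agrees near $[0,1]^2$ with the
one from the second step, since the two agree on $[0,\alpha)^2$. So for
every real $k_2$, formula (\ref{parity}) continues $\widehat G$ along
$k_1=iy$ as long as $\cosh(y/2)<\alpha\beta$. By periodicity and Lemma
\ref{criterion}, $\cosh(m_q/2)\geq\alpha\beta$, which is (\ref{three}).

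To prove (ii), write $p=(p_2,\dots,p_d)$ and $r^2=m^2+|p|^2\leq1$. Put
$E_1:=m$ and $E_j:=\omega_*(p_2,\dots,p_j,0,\dots,0)$. By (\ref{two}),
$$\cosh\kappa_q-1\geq2\cosh(m_q/2)-2\geq m_q^2/4.$$
Insert this into (\ref{one}). In the resulting inequality and in
(\ref{three}), let the $j$-th coordinate play the role of the second,
and take infima over the momenta admitted in the definition of $E_j$.
This gives
$$4\sinh^2\frac{E_j}2\geq E_{j-1}^2+4\sin^2\frac{p_j}2,\qquad
\cos\frac{p_j}2\,\cosh\frac{E_j}2\leq\cosh\frac{E_{j-1}}2.$$
The second inequality shows inductively that $E_j=O(r)$. Expanding both
inequalities then yields $E_j^2=E_{j-1}^2+p_j^2+O(r^4)$, with constants
depending only on $d$. Summation over $j$ completes the proof.

\Halmos

\bigskip\noindent
The two inequalities in (i) are equalities for $S_1$ and $S_2$ in
(\ref{examples}), respectively. These examples also show that the order
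of the error in (ii) is optimal.

For Wilson's theory, let $\V$ consist of all gauge invariant local
observables of mean zero. Then $m$ is the mass of the lightest glueball.
With lattice spacing $\ell$, write $m=\ell M$, $p=\ell P$ and
$\omega_*=\ell E$. Statement (ii) becomes
$$\big|E^2-M^2-|P|^2\big|\leq C\ell^2\,(M^2+|P|^2)^2,$$
with the same constant for all gauge groups and couplings. One can also
regard a gauge theory on $\Z^d\times\Z_N$ as a $d$-dimensional system
and let $\V$ be spanned by the Polyakov loops and their conjugates. In a
confining state, (i) then compares the string tension $m/N$ along an
axis with the string tension $m'/N$ along a face diagonal.

\section{Conclusion}

Reflection positivity in the coordinate and diagonal mirrors forces
rotational symmetry to second order in the lattice spacing, for the
two-point function of a site field and for the lower edge of the
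spectrum. In momentum space the bounds are explicit, they contain no
logarithms, and they are attained. They hold on every lattice
separately, so no information about a continuum limit or a
renormalization group fixed point enters.

Several questions are not answered. The strict inequality $\rho>2$
expected for the three-dimensional Ising model cannot follow from (A)
through (C), since the free field satisfies these assumptions. In
position space an $\eps$ is lost, and in three dimensions the relative
order $|x|^{-2+\eps}$ was obtained only under a regularity hypothesis on
the two-point function. No rate has been proved for higher correlation
functions or for excited mass shells. Finally, for nonabelian gauge
theories at weak coupling, the existence of a symmetric reflection
positive state with a gap remains an assumption. Theorem \ref{mass}
shows that once such states are given, the relativistic form of the lower
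edge of their spectrum follows as the gap tends to zero in lattice
units.

\begin{appendix}
\section*{Appendix}

{\bf Proof of Lemma \ref{spectral}.} On the elements of $\V$ supported
in the half space, $(F,F'):=\langle\overline{\theta F}\,F'\rangle$ is a
positive semidefinite form. If $x$ lies in the half space, then $\tau_x$
acts on these elements, with formal adjoint $\tau_{-\theta x}$. Put
$y=x-\theta x$. The Cauchy-Schwarz inequality gives
$$\|\tau_xF\|^2\leq\|F\|\,\|\tau_yF\|,\qquad
\|\tau_{ny}F\|^2\leq\|F\|\,\|\tau_{2ny}F\|.$$
All these norms are at most $\langle|F|^2\rangle^{1/2}$, so iteration
yields $\|\tau_xF\|\leq\|F\|$. The translations thus define commuting
normal contractions on the associated Hilbert space, and those parallel
to the mirror are unitary. One has $G(x)=(F,\tau_xF)$.

In case (i), $\tau_{e_1}$ is selfadjoint. It is positive by (B) for the
half space $x_1\geq\frac12$, applied to $\tau_{e_1}F$. The joint
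spectral theorem gives the claim.

In case (ii), $\tau_{e_1}^*=\tau_{e_2}$. Let $w$ and $e^{-2ib}$ be joint
spectral values of $\tau_{e_1}$ and of the unitary $\tau_{e_1-e_2}$.
Then $w=e^{-2ib}\bar w$, so $w=\lambda e^{-ib}$ with
$\lambda\in[-1,1]$. The translation by $x_1e_1+x_2e_2$ has the spectral
value $\lambda^ne^{-ibl}$, where $n=x_1+x_2\geq0$ and $l=x_1-x_2$. The
pair $(\lambda,b)$ is determined up to
$(\lambda,b)\mapsto(-\lambda,b+\pi)$. Give each choice half of the
spectral weight. The resulting integral equals $G^\sharp$ for even
$n+l$ and vanishes for odd $n+l$, as required.

\Halmos
\end{appendix}

\end{document}
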